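# Optimal fuzzy conformal prediction from one quantile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning and van Meer determined the optimal fuzzy conformal prediction sets for concave, non-decreasing, upper semicontinuous utilities. We give a short, self-contained proof. We write down an optimizer by thresholding the score (likelihood ratio) × (marginal utility) at a quantile, and verify it with one inequality. The proof uses no compactness, duality or measurable selection. It also identifies exactly the edge cases in which the original necessary condition needs amending.

## 1. The result and earlier proofs

A *fuzzy prediction set* is a measurable map $E:\mathcal Z^{n+1}\to[0,\infty]$. The value $E(z^n,z)$ is the evidence against $Z_{n+1}=z$ after observing $z^n=(z_1,\dots,z_n)$. The set is *valid* if $\int E\,dP\le1$ for every exchangeable law $P$. Given a law $P_*$ for $Z^n$, a probability kernel $\mu$ and a utility $U$, Koning and van Meer [1] maximize

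$$
\iint U(E(z^n,z))\,\mu(dz\mid z^n)\,P_*(dz^n)=\int U(E)\,dQ,\qquad Q=P_*\otimes\mu,
$$

over valid $E$.

Their Theorems 1, 2, 4 and 5 translate prediction into testing, for any model. They amount to the definition of validity and the Fubini identity just displayed, and we do not claim to shorten them. We take their main theorem to be the solution of the optimization problem, which has three parts. Write $O$ for an orbit of the coordinate permutations, $Q^{|O}$ for the conditional law on it, and $L=dQ^{|O}/d\mathrm{Unif}(O)$.

* **(K1)** [1, Theorem 7]. Let $U$ be concave, non-decreasing and upper semicontinuous. On each orbit, $\int U(E)\,dQ^{|O}$ has a maximizer subject to $\int E\,d\mathrm{Unif}(O)\le1$. For every maximizer there is a constant $\lambda_O\ge0$ with $\lambda_O/L\in\partial U(E)$ on $\{L>0\}$, and $E=0$ on $\{L=0\}$.
* **(K2)** [1, Theorem 6]. A fuzzy prediction set that solves every orbit problem is valid and optimal against $Q$, and against every mixture of the laws $Q^{|O}$.
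* **(K3)** [1, Theorem 8, Corollary 2]. For $U(t)=\min(t,1/\alpha)$, it is optimal to threshold $L$ at its upper $\alpha$-quantile on each orbit. For i.i.d. data, conformal prediction with the density as its score therefore has minimal expected size.

### Earlier proofs

The proof in [1] conditions on the orbit and imports three results. A local-to-global theorem and a formula for the conditional likelihood ratio come from Koning [2]. A Neyman–Pearson lemma for e-values comes from Koning [3], whose general theory uses weak compactness.

Since orbits are finite, one could replace [3] by the Weierstrass and Kuhn–Tucker theorems. This is the shortest route from existing results that we know. It still obtains the optimizer and the multiplier from two separate existence theorems, and it needs a constraint qualification. It also leaves the orbitwise optimizers, which need not be unique, to be assembled into a measurable function. That last step is not carried out in [1].

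Short proofs are known for particular utilities. The case $\min(t,1/\alpha)$ goes back to the most powerful permutation test of Lehmann and Stein [4]. Tibshirani, Barber and Ramdas [5] recently gave a streamlined treatment for conformal prediction, and refer to [1] for general utilities. For $U=\log$, see [2], [6, §6.7.7] and [7].

### What is new

Our contribution is a direct proof for all the utilities at once. Think of the value $E(x)$ as the interval $(0,E(x))$. The point $t$ of this interval costs $dt$ and earns $L(x)U'(t)\,dt$. So on each orbit we keep the pairs $(x,t)$ with the largest score $L(x)U'(t)$, as a permutation test would. The critical value is a quantile. This one quantile supplies the optimizer, the multiplier and their measurability.

Equalizing marginal returns is a classical idea in resource allocation. The inequality in Step 2 below is Everett's sufficiency argument [8], and Zahl [9] links such allocation problems to the Neyman–Pearson lemma. We have not seen the idea used to prove the theorem of [1].

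Beyond basic measure theory, we use only the fact that a concave function of one variable is the integral of its right derivative. The space $\mathcal Z$ is an arbitrary measurable space. Section 3 contains the proof and Section 4 translates it into the statements of [1]. The last sentence of (K1) fails in two edge cases. Section 5 gives counterexamples and proves that sentence in every case where it is true.

## 2. Notation

We use the convention $0\cdot(\pm\infty)=0$.

**Averaging.** Put $X=\mathcal Z^{n+1}$, $N=(n+1)!$ and

$$
Af(x)=\frac1N\sum_\pi f(\pi x),
$$

where $\pi$ runs over the coordinate permutations. Thus $Af(x)$ is the mean of $f$ on the orbit of $x$. Call a function or measure *symmetric* if it is permutation invariant. For symmetric $\nu$,

$$
\int f\,d\nu=\int Af\,d\nu \tag{1}
$$

whenever $f\ge0$ or $f^+$ is integrable.

As is well known (see [2]), $E$ is valid if and only if $AE\le1$ everywhere. Sufficiency follows from (1). For necessity, use the exchangeable law $\frac1N\sum_\pi\delta_{\pi x}$. Note that $AE\le1$ forces $E\le N$.

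**The alternative.** Every probability measure $Q$ on $X$ can be written as $Q=w\nu$, with $\nu$ symmetric and $w:X\to[0,\infty)$ measurable. For example, let $\nu$ be the average of the permuted copies of $Q$ and let $w=dQ/d\nu$.

From now on, fix any measurable $w:X\to[0,\infty)$. On a given orbit, call $E\ge0$ *feasible* if $AE\le1$. Call it *optimal* if it maximizes $A[wU(E)]$ among feasible functions.

**The utility.** Let $U:[0,\infty]\to[-\infty,\infty]$ be concave, non-decreasing and upper semicontinuous. The last two properties make $U$ right-continuous. We ignore only the vacuous case in which $U$ takes no finite value. Concavity and right-continuity then give $U<\infty$ on $[0,\infty)$.

Let $u(t)\in[0,\infty]$ be the right derivative of $U$, with $u(t)=\infty$ where $U(t)=-\infty$. Then $u$ is non-increasing, it is finite to the right of $b=\inf\{t:U(t)>-\infty\}$, and

$$
U(s)=U(t)-\int_s^t u\qquad\text{if }0\le s\le t<\infty\text{ and }U(t)>-\infty. \tag{2}
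$$

This is standard for $s>b$, and it extends to $s=b$ by right-continuity. For $s<b$, both sides are $-\infty$.

As usual, for real $a$, the statement $a\in\partial U(e)$ means that $U(e)$ is finite and $e$ maximizes $t\mapsto U(t)-at$ on $[0,\infty)$.

## 3. The theorem and its proof

Put $M=N+1$ and write $|\cdot|$ for Lebesgue measure. For $c\in[0,\infty]$, define

$$
D_c(x)=\bigl|\{t\in(0,M):w(x)u(t)>c\}\bigr|,\qquad
D_c^+(x)=\bigl|\{t\in(0,M):w(x)u(t)\ge c\}\bigr|.
$$

Our quantile is the symmetric function

$$
\lambda(x)=\inf\{c\in[0,\infty]:AD_c(x)\le1\}.
$$

Keep everything above the quantile, and the fraction of the ties that uses up the budget:

$$
E^*=D_\lambda+\theta\,(D_\lambda^+-D_\lambda),\qquad
\theta=\frac{1-AD_\lambda}{AD^+_\lambda-AD_\lambda}\quad(0/0:=0).
$$

**Theorem.**

**(a)** $E^*$ is measurable, satisfies $AE^*=1$, and is optimal on every orbit.

**(b)** On an orbit where $\lambda<\infty$, a feasible $E$ is optimal if and only if

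$$
\lambda/w\in\partial U(E)\ \text{ on }\{w>0\},\qquad \lambda E=0\ \text{ on }\{w=0\},\qquad \lambda(1-AE)=0 .
$$

**(c)** Any measurable $E$ that is optimal on every orbit is valid and maximizes $\int U(E)\,dQ$ over valid fuzzy prediction sets. It does so simultaneously for all probability measures $Q=w\nu$ with $\nu$ symmetric.

**Proof.** *Step 1: the quantile.* The map $c\mapsto AD_c(x)$ is the tail function of a finite measure. Hence it is non-increasing and right-continuous, with left limit $AD_c^+(x)$ at each $c\in(0,\infty]$. Also $D_\infty=0$ and $D_0^+=M$. Therefore

$$
AD_\lambda\le1\le AD^+_\lambda,
$$

so $\theta\in[0,1]$ and $AE^*=1$.

Since $\{\lambda\le c\}=\{AD_c\le1\}$, Fubini's theorem shows that $\lambda$ is measurable, and then that $D_\lambda$, $D_\lambda^+$ and $E^*$ are measurable.

We have $D_\lambda\le E^*\le D_\lambda^+$ and $E^*\le N<M$. As $u$ is non-increasing, it follows that

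$$
w\,u(t)\ge\lambda\quad\text{for }0<t<E^*,\qquad\qquad w\,u(t)\le\lambda\quad\text{for }t>E^*. \tag{3}
$$

*Step 2: orbits with $\lambda<\infty$.* Where $w>0$, (3) bounds $u$ on $(E^*,\infty)$, so $U(E^*)$ is finite by (2). Integrating (3) gives, for every $e\in[0,\infty)$,

$$
wU(e)-wU(E^*)=\int_{E^*}^{e}w\,u(t)\,dt\ \le\ \lambda\,(e-E^*). \tag{4}
$$

For a feasible $E$, put $e=E$ and average over the orbit:

$$
A[wU(E)]-A[wU(E^*)]\ \le\ \lambda\,(AE-1)\ \le\ 0 .
$$

So $E^*$ is optimal. Moreover, $E$ is optimal exactly when both inequalities are equalities. By (4), the first is an equality exactly when every $E(x)$ maximizes $e\mapsto w(x)U(e)-\lambda e$. This proves (b).

*Step 3: orbits with $\lambda=\infty$.* Wherever $E^*>0$, (3) gives $w>0$ and $u=\infty$ on $(0,E^*)$, and hence $U=-\infty$ on $[0,E^*)$. So a feasible $E$ that is smaller than $E^*$ somewhere has value $-\infty$. Any other feasible $E$ equals $E^*$, because $AE\le1=AE^*$. This completes (a).

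*Step 4: integration.* For valid $E$ we have $U(E)\le U(N)<\infty$, so (1) gives

$$
\int U(E)\,dQ=\int A[wU(E)]\,d\nu .
$$

Validity is the same as feasibility on every orbit. A function that is optimal on every orbit therefore maximizes the right-hand integrand at every point. This proves (c). ∎

Step 4 also gives a converse to (K2). If the optimal value is finite, comparison with $E^*$ shows that every maximizer is optimal on the orbit of $\nu$-almost every point.

## 4. The statements of Koning and van Meer

**(K1) and (K2).** Let $Q=w\nu$. Put $L=w/Aw$, with $L=1$ where $Aw=0$. For bounded $f$ and bounded symmetric $h$, (1) gives

$$
\int hf\,dQ=\int h\,A[wf]\,d\nu=\int h\,A[Lf]\,Aw\,d\nu=\int h\,A[Lf]\,dQ .
$$

So $L\cdot\mathrm{Unif}(O)$ is the conditional law $Q^{|O}$. Every mixture of these laws, including $Q$, has the form $L\nu'$. Here $\nu'$ is the same mixture of the uniform laws, and is symmetric.

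Now apply the Theorem with $w=L$. Part (c) is (K2), and part (a) is the existence claim of (K1). When $0<\lambda<\infty$, part (b) gives the last sentence of (K1), with one multiplier for all optimizers. Section 5 treats the remaining values of $\lambda$.

**Smooth utilities** [1, Corollary 1]. Suppose that $w>0$ on the orbit and that $U$ is differentiable on $(0,\infty)$ with strictly decreasing derivative. Then (3) says

$$
E^*=(U')^{-1}(\lambda/w),
$$

where the inverse is extended by $0$ on $[U'(0+),\infty)$. For $U'(t)=t^{h-1}$ with $h<1$, the condition $AE^*=1$ gives $E^*=w^{1/(1-h)}/A[w^{1/(1-h)}]$. The case $h=0$ is logarithmic utility.

**Dependence on the last coordinate** [1, Proposition 1]. Suppose that $Q$ is invariant under permutations of the first $n$ coordinates, which is the hypothesis used in the proof in [1]. Averaging $w$ over these permutations does not change $w\nu$. After this averaging, $L$ and $E^*$ depend only on $z_{n+1}$ and the orbit. Hence $L$ is the conditional likelihood ratio of $Z_{n+1}$ alone.

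**Independent data** [1, Proposition 2]. If $Q=P^n\otimes\mu$ and $r=d\mu/dP$, take $\nu=P^{n+1}$ and $w=r(z_{n+1})$. Then

$$
L=\frac{w}{Aw}=\frac{r(z_{n+1})}{\frac1{n+1}\sum_{i=1}^{n+1}r(z_i)} .
$$

**(K3): the threshold rule.** Let $U(t)=\min(t,1/\alpha)$ with $0<\alpha<1$, so that $u=\mathbf 1_{[0,1/\alpha)}$. Let $S$ be any measurable real score such that, on each orbit, $w$ is a non-decreasing function of $S$. On each orbit, put

$$
q=\min\{a:A\mathbf 1\{S>a\}\le\alpha\},\qquad \phi=\mathbf 1\{S>q\}+\gamma\,\mathbf 1\{S=q\},
$$

with $\gamma\in[0,1]$ chosen so that $A\phi=\alpha$.

The quantile $q$ is attained on the orbit. Let $c$ be the value of $w$ on $\{S=q\}$. Then $w\ge c$ where $\phi>0$, and $w\le c$ where $\phi<1$. So (3) holds with $(\phi/\alpha,\,c)$ in place of $(E^*,\lambda)$. Step 2 used only (3) and $AE^*=1$, so $\phi/\alpha$ is optimal on every orbit.

Taking $S=L$ and using (c) gives [1, Theorem 8]. This includes its uniformity over mixtures of orbits and over non-decreasing transformations of $L$.

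**(K3): minimal expected size.** Let $P$ have density $f$ with respect to a $\sigma$-finite measure $\mu$. Then

$$
P^n\otimes\mu=w\,\mu^{n+1},\qquad w=f(z_1)\cdots f(z_n).
$$

On an orbit, $w$ is a non-increasing function of the omitted factor $f(z_{n+1})$. So we may take $S=-s(z_{n+1})$ for any conformity score $s$ that is a strictly increasing function of $f$. If $s$ is strictly decreasing in $f$, take $S=s(z_{n+1})$. Then $\phi$ is the exclusion probability of the conformal predictor with this score, smoothed at the quantile as in [1, Theorem 8].

Consider any level-$\alpha$ prediction set that is valid under exchangeability. It may be randomized, with exclusion probability $\psi$. Then $A\psi\le\alpha$, and by (1) its expected $\mu$-size is

$$
\int A[w(1-\psi)]\,d\mu^{n+1}.
$$

Optimality of $\phi/\alpha$ gives $A[w\psi]\le A[w\phi]$, so $\phi$ minimizes the integrand everywhere. This proves [1, Corollary 2]. The argument allows $f$ to vanish and $\mu$ to be infinite, for example Lebesgue measure.

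## 5. The exact scope of the necessary condition

The last sentence of (K1) can fail in two ways.

* *An optimizer need not vanish where $L=0$.* On a two-point orbit, take $L=(2,0)$ and $U(t)=\min(t,3/2)$. Then $E=(3/2,1/2)$ is optimal.
* *A multiplier need not exist.* Take $L\equiv1$, with $U(t)=\sqrt{t-1}$ for $t\ge1$ and $U(t)=-\infty$ for $t<1$. The only optimizer is $E\equiv1$, and $\partial U(1)=\varnothing$.

Both failures are mild. The function $E^*\mathbf 1\{L>0\}$ is always an optimizer that vanishes on $\{L=0\}$. Also $\lambda<\infty$ whenever $u(1)<\infty$, since $c=u(1)\max_O w$ gives $D_c\le1$. The following proposition shows that our Theorem loses nothing.

**Proposition.** Fix an orbit and let $w=L$. The last sentence of (K1) holds on this orbit if and only if $\lambda<\infty$ and $E^*=0$ on $\{w=0\}$.

**Proof.** We first note that, for finite $c\ge0$,

$$
c/w\in\partial U(E)\text{ on }\{w>0\}\quad\Longrightarrow\quad D_c\le E, \tag{5}
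$$

because the hypothesis gives $w\,u(t)\le c$ for all $t>E$.

Suppose that the sentence holds, and apply it to the optimizer $E^*$. Then $E^*$ vanishes on $\{w=0\}$ and has a finite multiplier $c$. By (5), $AD_c\le1$, so $\lambda\le c<\infty$.

Conversely, suppose that $\lambda<\infty$ and $E^*=0$ on $\{w=0\}$. Let $E$ be optimal. Part (b) gives the multiplier condition, and it gives the vanishing condition if $\lambda>0$. The remaining case is that $\lambda=0$ and $w$ has a zero. At such a zero, $0=E^*=\theta M$. So $\theta=0$ and $AD_0=AE^*=1$. By (b) and (5), $E\ge D_0$, and feasibility then forces $E=D_0$. This function vanishes on $\{w=0\}$. ∎
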